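# Loss Exponents in Multihypothesis Social Learning: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent tests $M$ hypotheses using its own observations and the opinion of one of several experts, each of whom has its own loss function and decision space. Tay gave a formula for the optimal loss exponent of the agent. We give a short, self-contained derivation from one estimate, which follows from a first-order optimality condition and Jensen's inequality. We also show that the formula is false as originally stated: two experts with the same sources and loss decay rates can give the agent different exponents. Under the original assumptions we prove upper and lower bounds, one of which is Tay's formula. The bounds coincide under a regularity condition that the original proof uses tacitly, and we verify this condition for broad classes of experts.

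## I. Introduction

People and devices often decide by combining their own data with somebody else's verdict. A verdict is a single symbol, but it may summarize a very large sample, and it is shaped by the costs that its author attaches to different mistakes. Tay [1] asked how much such a verdict is worth to an agent who may consult one of $K$ experts. His main result [1, Thms. 4 and 5] is a formula for the exponential decay rate of the agent's expected loss, and hence a rule for choosing the expert. It rests on an analysis of the experts themselves [1, Thm. 2].

In this paper we treat all three theorems by one idea. Up to subexponential factors, every expected loss in the problem is a maximum of quantities $\mathbb E[e^{nF}]$, where $F$ is a minimum of affine functions of the normalized log likelihood ratios. Replacing the minimum by its best weighted average gives an upper bound. After tilting the measure by that average, the minimum and the average agree at the mean, so Jensen's inequality gives a matching lower bound.

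### A. Related Work

The model and the formulas are from [1], which contains the only proof of them that we know. That proof uses the Gärtner–Ellis theorem, an approximate contraction principle and Cramér's theorem [2], a uniform lower bound adapted from [3], and an extension of the Shannon–Gallager–Berlekamp inequality [4]. We invoke none of these results.

The exponent of the Bayes error for two hypotheses is due to Chernoff [5], and the reduction of $M$-ary testing to pairs is classical; see [6]. Mishra, Nussbaum and Wilde [7] found the exponent of the integral of the minimum of several product densities. Closest to our method is the work of Park and Lee [8], who obtain the regret exponent for an arbitrary fixed loss by exchanging a minimum with a maximum, as in the bottleneck theorem [9], and then applying [7]. We use the same exchange. The results of [7] and [8] concern identically distributed observations and losses that do not vary with the sample size. They do not give the probabilities of individual decisions, which the agent needs.

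Our other ingredients also have precedents. Tilting at the optimal weights appears in [4], [5] and [7], and the tilted mean plays the role of Ney's dominating point [10]. Applying Jensen's inequality after a change of measure is a standard route to Laplace lower bounds [11]. Our covering argument is the textbook one for the upper bound in Cramér's theorem [2]. The simplification comes from a nonasymptotic estimate that is uniform in the policy and the losses, so that it serves both the experts and the agent.

### B. Our Contributions

(i) We prove this estimate (Lemma 1) and deduce the exponents of the experts (Theorem 2), the exponent of the agent (Theorem 4) and the optimal choice of expert (Theorem 5). These three theorems are numbered as in [1].

(ii) We show that the main theorem of [1] cannot be proved as printed, because it is false (Section IV-C). The example also rules out any other formula in the same data, so some further hypothesis is unavoidable.

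(iii) We prove one half of the printed equality with no further hypothesis, together with a bound in the other direction. Equality holds for *regular* experts. Regularity is weaker than the condition that the proof in [1] needs (Section III-B), and Proposition 6 gives simple criteria for it. The assumption in [1] that Bayes decisions are almost surely unique is not needed.

Section II sets up the model. Section III gives the loss exponents, and Section IV treats the choice of expert. Section V concludes. Appendix A collects elementary facts, Appendix B proves the main results, and Appendix C proves the criteria for regularity.

## II. Problem Formulation

For $z\in\mathbb R^{M-1}$ we write $z[1],\dots,z[M-1]$ for its coordinates and put $z[0]=0$. Let $e_1,\dots,e_{M-1}$ be the standard basis and $e_0=0$, so that $z[m]=\langle e_m,z\rangle$ for every $m$. We use $\log0=-\infty$ and $\inf\emptyset=\infty$.

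### A. Learning From an Expert

The hypothesis $H$ takes the value $m\in\{0,\dots,M-1\}$ with probability $\pi_m>0$, where $M\ge2$. We write $\mathbb P_m$ and $\mathbb E_m$ for probability and expectation given $H=m$.

Each agent $k\in\{0,\dots,K\}$ draws $n_k$ observations from a finite set $\Gamma_k$ of sources. Under $H=m$, source $\gamma$ has law $\mathbb P_m^\gamma$, and the $M$ laws of a source are mutually absolutely continuous. All observations are independent given $H$.

A *policy* is a point $x$ of the simplex $\mathbb S(\Gamma_k)$, where $x[\gamma]$ is the fraction of observations taken from $\gamma$. At sample size $n$, the available policies are those for which $nx$ is an integer vector. The rounding convention of [1] changes a policy by $O(1/n)$, which affects none of our limits.

The agents $k\ge1$ are the experts. Expert $k$ announces $D_k\in\{0,\dots,d_k-1\}$ and suffers the finite loss $C_k(H,D_k,n_k)\ge0$. It uses a Bayes rule, with ties broken arbitrarily or by private randomization. We write $R_k$ for its least expected loss over all policies.

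### B. Loss of Agent 0

Agent $0$ fixes a policy, sees its own observations and $D_k$, and declares a hypothesis $j$ at a loss $C_0(H,j,n_0)$. Let $R_0(k)$ be its least expected loss over all policies and decision rules. The sample sizes grow with $n_k/n_0\to q_k\in(0,\infty)$.

**Assumption 1.** We have $C_0(m,m,n)=0$. For $j\ne m$ and $k\ge1$, as $n\to\infty$,
$$-\tfrac1n\log C_0(m,j,n)\to c_0(m)\in[0,\infty),\qquad -\tfrac1n\log C_k(m,d,n)\to c_k(m,d)\in[0,\infty].$$

### C. Technical Definitions

Let $\ell_{ij}^\gamma=d\mathbb P_i^\gamma/d\mathbb P_j^\gamma$ and $Z^\gamma=(\log\ell_{m0}^\gamma)_{m=1}^{M-1}$. For an agent with $n$ observations, $\bar Z_n$ denotes the average of the corresponding $n$ vectors. Thus $e^{n\bar Z_n[m]}$ is the likelihood ratio of the whole sample for $m$ against $0$. Define
$$\varphi_m(t,x)=\sum_\gamma x[\gamma]\log\mathbb E_m\big[e^{\langle t,Z^\gamma\rangle}\big],\qquad \Phi_m^*(z,x)=\sup_t\{\langle t,z\rangle-\varphi_m(t,x)\},$$
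$$\Lambda_{ij}(s,x)=\sum_\gamma x[\gamma]\log\mathbb E_i\big[(\ell_{ji}^\gamma)^s\big].$$

**Assumption 2.** $\mathbb E_m[e^{\langle t,Z^\gamma\rangle}]<\infty$ for all $m$, $\gamma$ and $t$.

These are Assumptions 1 and 2 of [1], and both are in force throughout.

## III. Optimal Loss Exponents

### A. Loss Exponents of Experts

We begin with the estimate that drives the paper.

**Lemma 1.** *Fix a finite set of sources and $t_1,\dots,t_r\in\mathbb R^{M-1}$. For $b\in(-\infty,\infty]^r$ put*
$$F_b(z)=\min_a\{\langle t_a,z\rangle-b_a\},\qquad W(b,x)=\inf_z\{\Phi_0^*(z,x)-F_b(z)\}.$$
*If $b$ is finite, then*
$$W(b,x)=\max_\lambda\Big\{\sum_a\lambda_ab_a-\varphi_0\Big(\sum_a\lambda_at_a,\,x\Big)\Big\},\tag{1}$$
*where $\lambda$ ranges over probability vectors. There is a constant $\kappa$, independent of $b$, $n$ and the available policy $x$, such that*
$$e^{-nW(b,x)-\kappa\sqrt n}\le\mathbb E_0\big[e^{nF_b(\bar Z_n)}\big]\le e^{-nW(b,x)}.\tag{2}$$
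*Moreover, $W$ is continuous as a function into $(-\infty,\infty]$. Hence, if $b_n\to b$ and the policies converge to $x$, then $-\frac1n\log\mathbb E_0[e^{nF_{b_n}(\bar Z_n)}]\to W(b,x)$.*

*Proof.* See Appendix B.

Let $A_{k,n}(d)$ be the set of $z$ at which $d$ is a Bayes decision for expert $k$, that is, at which $d$ minimizes $\sum_m\pi_mC_k(m,d,n)e^{nz[m]}$. Put
$$\tilde f_k(z,d)=\max_m\{z[m]-c_k(m,d)\},$$
and define
$$A_k(d)=\{z:\tilde f_k(z,d)<\tilde f_k(z,d')\text{ for all }d'\ne d\},\qquad U_k(d)=\bigcap_{N\ge1}\operatorname{cl}\bigcup_{n\ge N}A_{k,n}(d).$$
The open set $A_k(d)$ is the asymptotic decision region of [1]. The closed set $U_k(d)$ consists of the points at which the actual decision regions accumulate. Let
$$\overline J_k(m,d,x)=\inf_{z\in A_k(d)}\Phi_m^*(z,x),\qquad \underline J_k(m,d,x)=\inf_{z\in U_k(d)}\Phi_m^*(z,x),$$
$$I_k(x)=\min_{m,d}\{\underline J_k(m,d,x)+c_k(m,d)\}.$$

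**Theorem 2.** *For each expert $k$, the following hold.*

*(i) $\lim\frac1{n_k}\log R_k=-\max_xI_k(x)$.*

*(ii) Any sequence of policies converging to a maximizer of $I_k$ attains this exponent. Every limit point of a sequence of optimal policies maximizes $I_k$.*

*(iii) If the policies converge to $x$, then every limit point of $-\frac1{n_k}\log\mathbb P_m(D_k=d)$ lies between $\underline J_k(m,d,x)$ and $\overline J_k(m,d,x)$.*

*Proof.* See Appendix B.

### B. Asymptotic Decision Regions

**Lemma 3.** *The sets $U_k(d)$ cover $\mathbb R^{M-1}$, and*
$$A_k(d)\subseteq U_k(d)\subseteq\Big\{z:\tilde f_k(z,d)=\min_{d'}\tilde f_k(z,d')\Big\}.\tag{3}$$
*Each point of $A_k(d)$ has a neighborhood on which $d$ is the only Bayes decision for all large $n$.*

*Proof.* See Appendix B.

We call expert $k$ **regular at $x$** if $\underline J_k(m,d,x)=\overline J_k(m,d,x)$ for all $m$ and $d$. For an expert that is regular at every policy, Theorem 2 is [1, Thm. 2].

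The proof in [1] deduces from a large deviation principle an upper bound on $\mathbb P_m(D_k=d)$ whose infimum is over the open set on the left of (3). The principle only yields the infimum over the closed set on the right. The step is therefore justified when these two infima agree, and by (3) the expert is then regular. Regularity is a strictly weaker requirement, as the 0-1 expert of Section IV-C shows.

### C. Loss Exponent of Agent 0

For an array $J$ with entries in $[0,\infty]$, define
$$\mathcal G_k(J,x_0)=\min_{i\ne j,\ d}\ \max_{0\le s\le1}\Big\{(1-s)\big(q_kJ(i,d)+c_0(i)\big)+s\big(q_kJ(j,d)+c_0(j)\big)-\Lambda_{ij}(s,x_0)\Big\}.\tag{4}$$
The maximum is read as $\infty$ if $J(i,d)$ or $J(j,d)$ is infinite. When the policies of expert $k$ converge to $x_k^*$, for instance to a maximizer of $I_k$, put
$$\mathcal E_0(k,x_0)=\mathcal G_k\big(\overline J_k(\cdot,\cdot,x_k^*),x_0\big),\qquad \underline{\mathcal E}_0(k,x_0)=\mathcal G_k\big(\underline J_k(\cdot,\cdot,x_k^*),x_0\big).$$
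The first of these is exactly the function $\mathcal E_0$ of [1].

**Theorem 4.** *(i) If $-\frac1{n_k}\log\mathbb P_m(D_k=d)\to J(m,d)$ for all $m$ and $d$, then*
$$\lim\tfrac1{n_0}\log R_0(k)=-\max_{x_0}\mathcal G_k(J,x_0).$$

*(ii) If the policies of expert $k$ converge to $x_k^*$, then every limit point of $-\frac1{n_0}\log R_0(k)$ lies between $\max_{x_0}\underline{\mathcal E}_0(k,x_0)$ and $\max_{x_0}\mathcal E_0(k,x_0)$. In particular, if the expert is regular at $x_k^*$, then*
$$\lim_{n_0\to\infty}\tfrac1{n_0}\log R_0(k)=-\max_{x_0\in\mathbb S(\Gamma_0)}\mathcal E_0(k,x_0).\tag{5}$$

*Proof.* See Appendix B.

Equation (5) is the conclusion of [1, Thm. 4]. By part (i), it holds whenever the expert's decision probabilities have the exponents asserted in [1, Thm. 2(iii)], whether or not the expert is regular.

## IV. Optimal Choice of Expert

### A. Choosing an Expert

Let $\mathcal E_0(0,x_0)$ be the value of (4) at $J=0$, which corresponds to consulting nobody. A subscript $B$ indicates that $c_0$ is replaced by $0$, as for the 0-1 loss.

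**Theorem 5.** *Suppose that the policies of each expert $k$ converge to a point $x_k^*$ at which it is regular. Then*
$$\min_{1\le k\le K}\ \lim_{n_0\to\infty}\tfrac1{n_0}\log R_0(k)=-\max_{1\le k\le K}\ \max_{x_0}\mathcal E_0(k,x_0).$$
*With or without regularity,*
$$\mathcal E_0(k,x_0)\ge\mathcal E_{0,B}(k,x_0),\qquad \mathcal E_0(k,x_0)\ge\mathcal E_0(0,x_0)\ge\mathcal E_{0,B}(0,x_0).$$

*Proof.* See Appendix B.

### B. Special Cases

Consider the following conditions on the loss of expert $k$.

- **(L1)** $C_k(m,d,n)=w_m(n)\mathbf 1\{d\ne\tau(m)\}$, where $\tau$ maps hypotheses to decisions and each $w_m$ has a finite decay rate.
- **(L2)** For each $m$, the finite values among $c_k(m,0),\dots,c_k(m,d_k-1)$ are distinct. For each $d$, some $c_k(m,d)$ is finite.

Condition (L1) includes the 0-1 loss, its exponentially weighted versions, and experts who merge hypotheses. Condition (L2) holds for generic rates. Consider also the following conditions on the sources.

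- **(S1)** Each $Z^\gamma$, $\gamma\in\Gamma_k$, has a Lebesgue density.
- **(S2)** Each nonempty $A_k(d)$ is convex and contains a point at which $\Phi_0^*(\cdot,x)$ is finite.

Condition (S1) is the one offered in [1] to ensure that Bayes decisions are unique.

**Proposition 6.** *If one of (L1), (L2) and one of (S1), (S2) hold, then expert $k$ is regular at $x$. In particular, an expert with the 0-1 loss is regular at $x$ if every two hypotheses have different laws under some source with $x[\gamma]>0$.*

*Proof.* See Appendix C.

### C. Numerical Example

We now show that (5) can fail under the assumptions of [1]. Take $M=d_1=3$, a uniform prior, and $n_0=n_1=n$. Each agent has one Gaussian source of variance $1$, with the following means.

| | $H=0$ | $H=1$ | $H=2$ |
|---|---|---|---|
| Expert 1 | $-1$ | $1$ | $5$ |
| Agent 0 | $0$ | $4$ | $0$ |

Agent $0$ has the 0-1 loss. So does the expert, except that $C_1(0,2,n)=C_1(1,2,n)=\theta$, where $\theta\in\{1,\frac14\}$. The decay rates do not depend on $\theta$, and Bayes ties have probability zero. Assumptions 1–4 of [1] all hold.

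Let $y$ be the expert's sample mean, so that $\bar Z_n=(2y,6y-12)$. On this line $\Phi_m^*=(y-\mu_m)^2/2$, where $\mu_m$ is the expert's mean under $H=m$. Off the line it is infinite. The regions $A_1(0),A_1(1),A_1(2)$ meet the line in $y<0$, $0<y<3$ and $y>3$. Therefore
$$\overline J_1(0,\cdot)=(0,\tfrac12,8),\qquad \overline J_1(2,\cdot)=(\tfrac{25}2,2,0).$$
For agent $0$ we have $\Lambda_{02}=0$, so the pair $(0,2)$ contributes $\min\{\frac{25}2,2,8\}=2$ to (4). The other pairs contribute at least $-\Lambda_{01}(\frac12)=-\Lambda_{21}(\frac12)=2$. Thus $\mathcal E_0=2$ for both values of $\theta$.

For $\theta=1$ the expert is regular by Proposition 6, and the agent's loss decays at rate $2$. The expert is regular even though the right side of (3) for $d=2$ contains the point $y=0$, where $\Phi_0^*=\frac12<8$.

Now let $\theta=\frac14$, and write $L_m$ for the expert's likelihoods. Decisions $0,1,2$ have costs proportional to $L_1+L_2$, $L_0+L_2$ and $(L_0+L_1)/4$. If $|y|\le1/(2n)$, then $L_1/L_0=e^{2ny}\in(\frac13,3)$, so the expert chooses $2$. Hence $\mathbb P_0(D_1=2)\ge e^{-n/2-o(n)}$. Also $\mathbb P_2(D_1=2)\ge\mathbb P_2(y>3)\to1$. Agent $0$'s observations have the same law under hypotheses $0$ and $2$, so
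$$R_0(1)\ge\tfrac13\min\{\mathbb P_0(D_1=2),\,\mathbb P_2(D_1=2)\}\ge e^{-n/2-o(n)}.$$
The decay rate is at most $\frac12$, whereas (5) asserts that it is $2$. The sources and the loss decay rates therefore do not determine the agent's exponent.

## V. Conclusion

One tilting estimate gives the loss exponents of the experts and of the agent who consults them, and with them the optimal choice of expert. The formula of [1] always bounds the agent's decay rate from above, and it is exact for regular experts. Without regularity, a constant factor in an expert's loss can change the agent's exponent.

## Appendix A. Mathematical Preliminaries

By Assumption 2, $\varphi_m(\cdot,x)$ is smooth and convex. Taking $t=0$ shows that $\Phi_m^*\ge0$. Changing measure from $\mathbb P_m$ to $\mathbb P_0$ gives $\varphi_m(t,x)=\varphi_0(t+e_m,x)$, and hence
$$\Phi_m^*(z,x)=\Phi_0^*(z,x)-z[m],\qquad \Lambda_{ij}(s,x)=\varphi_0\big((1-s)e_i+se_j,\,x\big).\tag{6}$$

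We write $u_n\doteq v_n$ if each side is at most $e^{o(n)}$ times the other. For a fixed number of nonnegative random variables, the expected sum, the expected maximum and the largest expectation are all equal in this sense. Every limit below may be taken along any sequence of sample sizes tending to infinity.

**Lemma A.1.** *Let $V_n$ be a function of the policies available at size $n$, and let $V:\mathbb S(\Gamma)\to(-\infty,\infty]$ be continuous. Suppose that $V_n(x_n)\to V(x)$ whenever $x_n\to x$, also along subsequences. Then $\max V_n\to\max V$, and every limit point of maximizers of $V_n$ maximizes $V$.*

*Proof.* Policies converging to a maximizer of $V$ give $\liminf\max V_n\ge\max V$. Along a subsequence on which maximizers of $V_n$ converge to $x$, we have $\max V_n\to V(x)\le\max V$. Both claims follow by compactness of the simplex. ∎

## Appendix B. Proofs of Main Results

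### A. Proof of Lemma 1

If some $b_a=\infty$, then $W=\infty$ and (2) is trivial. So let $b$ be finite, and write $\varphi=\varphi_0(\cdot,x)$. Let $\lambda$ attain the maximum in (1), and put
$$t=\sum_a\lambda_at_a,\qquad \beta=\sum_a\lambda_ab_a,\qquad V=\beta-\varphi(t),\qquad w=\nabla\varphi(t).$$
Moving $\lambda$ toward the $a$th vertex cannot increase the objective. Differentiating in that direction gives
$$\langle t_a,w\rangle-b_a\ge\langle t,w\rangle-\beta\quad\text{for every }a.$$
Let $\Delta(z)=\langle t,z\rangle-\beta-F_b(z)$ and $\rho=\max_{a,a'}\|t_a-t_{a'}\|$. A minimum is at most an average, so the last display gives
$$0\le\Delta(z)\le\max_a\langle t-t_a,z-w\rangle\le\rho\|z-w\|.\tag{7}$$

We have $\Phi_0^*(z,x)\ge\langle t,z\rangle-\varphi(t)$, with equality at $z=w$ by convexity. Hence $\Phi_0^*(z,x)-F_b(z)\ge V+\Delta(z)\ge V$, with equality throughout at $z=w$. This proves (1).

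Define $\mathbb Q$ by $d\mathbb Q/d\mathbb P_0=e^{n\langle t,\bar Z_n\rangle-n\varphi(t)}$. Then
$$\mathbb E_0\big[e^{nF_b(\bar Z_n)}\big]=e^{-nV}\,\mathbb E_{\mathbb Q}\big[e^{-n\Delta(\bar Z_n)}\big].$$
Under $\mathbb Q$ the observations remain independent, and $\bar Z_n$ has mean $w$ and covariance $\nabla^2\varphi(t)/n$. By (7) and Jensen's inequality,
$$1\ge\mathbb E_{\mathbb Q}\big[e^{-n\Delta(\bar Z_n)}\big]\ge e^{-n\rho\,\mathbb E_{\mathbb Q}\|\bar Z_n-w\|}\ge e^{-\rho\sqrt{n\operatorname{Tr}\nabla^2\varphi(t)}}.$$
The trace is continuous in $(t,x)$, which ranges over the compact set $\operatorname{conv}\{t_a\}\times\mathbb S(\Gamma)$. This proves (2).

Finally, (1) shows that $W$ is continuous where $b$ is finite. It also gives $W(b,x)\ge b_a-\varphi_0(t_a,x)$, so $W\to\infty$ when some $b_a\to\infty$. ∎

### B. Proof of Lemma 3

For each $z$, some decision is Bayes at $z$ for infinitely many $n$. Hence the sets $U_k(d)$ cover the space.

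If $z\in U_k(d)$, there are points $z_n\in A_{k,n}(d)$ converging to $z$ along a subsequence. For every $d'$,
$$\tfrac1n\log\sum_m\pi_mC_k(m,d',n)e^{nz_n[m]}\to\tilde f_k(z,d').$$
This gives the second inclusion in (3).

Consequently, a point of $A_k(d)$ lies in no $U_k(d')$ with $d'\ne d$. Some neighborhood of it therefore misses every such $A_{k,n}(d')$ for all large $n$. This proves the last claim and the first inclusion. ∎

### C. Proof of Theorem 2

Write $n=n_k$, and let the policies $x_n$ converge to $x$.

*Parts (i) and (ii).* Write $\pi_mC_k(m,d,n)=e^{-nc^{(n)}(m,d)}$, so that $c^{(n)}\to c_k$. For any array, $\min_d\max_mu_{m,d}=\max_\sigma\min_du_{\sigma(d),d}$, where $\sigma$ ranges over maps from decisions to hypotheses. The Bayes loss is therefore
$$\mathbb E_0\Big[\min_d\sum_me^{n(\bar Z_n[m]-c^{(n)}(m,d))}\Big]\doteq\max_\sigma\mathbb E_0\Big[e^{n\min_d\{\bar Z_n[\sigma(d)]-c^{(n)}(\sigma(d),d)\}}\Big].$$
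Apply Lemma 1 to each $\sigma$, and then undo the exchange. The decay rate is
$$\inf_z\Big\{\Phi_0^*(z,x)-\min_d\tilde f_k(z,d)\Big\},$$
which is continuous in $x$ as a minimum of finitely many functions $W$. By Lemma 3 and (6), it equals
$$\min_d\inf_{z\in U_k(d)}\{\Phi_0^*(z,x)-\tilde f_k(z,d)\}=I_k(x).$$
Lemma A.1 now gives (i) and (ii).

*Part (iii), lower bound on the probability.* Let $y\in A_k(d)$ with $\Phi_m^*(y,x)<\infty$. By Lemma 3 there is $\epsilon>0$ such that, for large $n$, $\|\bar Z_n-y\|_\infty<\epsilon$ forces $D_k=d$. Choose $L$ with $L\epsilon>\Phi_m^*(y,x)$. The function $F(z)=z[m]-L\|z-y\|_\infty$ is a minimum of affine functions, and
$$\mathbb P_m(D_k=d)+e^{-nL\epsilon}\ge\mathbb E_m\big[e^{-nL\|\bar Z_n-y\|_\infty}\big]=\mathbb E_0\big[e^{nF(\bar Z_n)}\big].$$
By Lemma 1, the right side decays at a rate of at most $\Phi_0^*(y,x)-F(y)=\Phi_m^*(y,x)$. The term $e^{-nL\epsilon}$ is thus negligible. Optimizing over $y$ gives the bound with $\overline J_k$.

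*Part (iii), upper bound on the probability.* Fix a real $\alpha<\underline J_k(m,d,x)$, and let
$$O_t=\{z:\langle t,z\rangle-\varphi_m(t,x)>\alpha\}.$$
Since $\varphi_m(t,x_n)\to\varphi_m(t,x)$, Markov's inequality gives $\mathbb P_m(\bar Z_n\in O_t)\le e^{-n\alpha+o(n)}$ for each $t$.

The open sets $O_t$ cover $U_k(d)$, and those with $t=\pm e_1,\dots,\pm e_{M-1}$ cover everything outside a compact box. The closed sets $S_N=\operatorname{cl}\bigcup_{n\ge N}A_{k,n}(d)$ decrease to $U_k(d)$. Hence the $O_t$ and the complements of the $S_N$ together cover the box. A finite subcover shows that some $S_N$ lies in a finite union of sets $O_t$. For $n\ge N$, the event $D_k=d$ implies $\bar Z_n\in S_N$, so $\mathbb P_m(D_k=d)\le e^{-n\alpha+o(n)}$. Let $\alpha\uparrow\underline J_k(m,d,x)$. ∎

### D. Proof of Theorem 4

Write $n=n_0$, and let the policies of agent $0$ converge to $x_0$. Since $D_k$ and $\bar Z_n$ are independent given $H$, the Bayes loss of agent $0$ is
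$$\sum_d\mathbb E_0\Big[\min_j\sum_{m\ne j}\pi_mC_0(m,j,n)\,\mathbb P_m(D_k=d)\,e^{n\bar Z_n[m]}\Big].\tag{8}$$
Put $b_n(m,d)=c_0(m)-\frac1n\log\mathbb P_m(D_k=d)$. By Assumption 1, the inner sum is within a deterministic factor $e^{o(n)}$ of $\max_{m\ne j}e^{n(\bar Z_n[m]-b_n(m,d))}$. Moreover,
$$\min_j\max_{m\ne j}u_m=\max_{i\ne j}\min\{u_i,u_j\},$$
because both sides are the second largest of the $u_m$. Hence (8) is equal, in the sense of $\doteq$, to
$$\max_{i\ne j,\ d}\ \mathbb E_0\Big[e^{n\min\{\bar Z_n[i]-b_n(i,d),\ \bar Z_n[j]-b_n(j,d)\}}\Big].$$

Under the hypothesis of (i), $b_n(m,d)\to q_kJ(m,d)+c_0(m)$. Apply Lemma 1 with slopes $e_i,e_j$ and weights $\lambda=(1-s,s)$. By (1) and (6), the decay rate of (8) is $\mathcal G_k(J,x_0)$, which is continuous in $x_0$. Lemma A.1 gives (i).

For (ii), take a subsequence along which $-\frac1n\log R_0(k)$ converges. Refine it so that the exponents in (i) converge to some array $J$ with entries in $[0,\infty]$. Theorem 2(iii) gives $\underline J_k\le J\le\overline J_k$ at $x_k^*$. Now apply (i) along this subsequence, and note that (4) is nondecreasing in $J$. ∎

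### E. Proof of Theorem 5

The equality is (5), minimized over $k$. The inequalities hold because (4) is nondecreasing in $J$ and $c_0$, and both are nonnegative. ∎

## Appendix C. Regularity of Asymptotic Decision Regions

We prove Proposition 6 in two steps.

*Step 1: (L1) or (L2) implies $U_k(d)\subseteq\operatorname{cl}A_k(d)$.* Let $z\in U_k(d)$. A common shift of $z[0],\dots,z[M-1]$ does not change which decisions minimize $\tilde f_k$, so we may perturb $z[0]$ like any other coordinate.

Under (L1), a Bayes decision maximizes $\sum_{m:\tau(m)=d}\pi_mw_m(n)e^{nz[m]}$. Let $c(m)$ be the decay rate of $w_m$. Passing to the limit shows that some $m$ with $\tau(m)=d$ maximizes $z[m]-c(m)$ over all hypotheses. Raising this coordinate by any $\epsilon>0$ gives a point of $A_k(d)$.

Under (L2), let $v=\tilde f_k(z,d)$, and let $T$ be the set of $m$ attaining this maximum. Lower the coordinates in $T$ by a small $\epsilon>0$, so that $\tilde f_k(\cdot,d)$ becomes $v-\epsilon$. By (3), for each $d'\ne d$ some $m$ satisfied $z[m]-c_k(m,d')\ge v$ before the change. If $m\notin T$, this term is unchanged. If $m\in T$, the inequality was strict, because the finite rates are distinct. In both cases the term now exceeds $v-\epsilon$, so the new point lies in $A_k(d)$.

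*Step 2: (S1) or (S2) implies that $\Phi_m^*(\cdot,x)$ has the same infimum over $A_k(d)$ and its closure.* Let $G$ be the convex set on which $\Phi_0^*(\cdot,x)$ is finite. By (6), every $\Phi_m^*(\cdot,x)$ is finite exactly on $G$. Also, $G$ contains every gradient $\nabla\varphi_0(t,x)$.

Under (S2), join a point $y\in\operatorname{cl}A_k(d)$ to a point of $A_k(d)\cap G$. The open segment lies in $A_k(d)$. By convexity, the infimum of $\Phi_m^*(\cdot,x)$ on it is at most $\Phi_m^*(y,x)$.

Under (S1), it suffices to show that $G$ is open, since a convex function is continuous on an open set where it is finite. Suppose that $y\in G$ is a boundary point, and choose $u\ne0$ with $\langle u,z\rangle\le\langle u,y\rangle$ on $G$. Let $\beta_\gamma$ be the essential supremum of $\langle u,Z^\gamma\rangle$, and restrict sums to sources with $x[\gamma]>0$. As $r\to\infty$, we have $\langle u,\nabla\varphi_0(ru,x)\rangle\to\sum_\gamma x[\gamma]\beta_\gamma$, so this sum is at most $\langle u,y\rangle$. Then
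$$\Phi_0^*(y,x)\ge-\sum_\gamma x[\gamma]\log\mathbb E_0\big[e^{r(\langle u,Z^\gamma\rangle-\beta_\gamma)}\big]\to\infty,$$
because $\langle u,Z^\gamma\rangle$ has no atoms. This contradicts $y\in G$.

The two steps and (3) give regularity.

Finally, the 0-1 loss satisfies (L1), and $A_k(d)=\{z:z[d]>z[m]\text{ for all }m\ne d\}$ is convex. At the point $z=\nabla\varphi_0(e_d,x)\in G$, the difference $z[d]-z[m]$ is the weighted Kullback–Leibler divergence $\sum_\gamma x[\gamma]\,\mathrm{KL}(\mathbb P_d^\gamma\|\mathbb P_m^\gamma)$. This is positive under the stated hypothesis, so (S2) holds. ∎
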